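\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\fro}{\mathrm{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\He}{\mathrm{He}}
\DeclareMathOperator{\dist}{dist}

\title{Stein's Identity without the Score:\\ Optimal Estimation in High-dimensional Index Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

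\begin{document}
\maketitle

\begin{abstract}
We study the estimation of an $s$-sparse, $k$-dimensional index space from $n$ samples with $d$ independent non-Gaussian covariates. For second-order links, Yang, Balasubramanian and Liu (2017) obtained the rate $s\sqrt{\log d/n}$ assuming that the covariate density is known, and asked whether the optimal rate is attainable when $n\gtrsim s^2\log d$. We show that it is, and that the density need not be known. For links of any fixed order $m$, a polynomial-time estimator attains the minimax rate $\sqrt{s(k+\log d)/n}$ once $n\gtrsim (s^m+n_0)\log d$, where $n_0$ does not depend on $s$ or $d$. The link may be discontinuous, the response may be heavy-tailed, and no score estimation error appears in the bound. We also prove that $n_0$ must depend on the density. For statistical query algorithms, neither the power $s^m$ nor the independence of the covariates can be dispensed with.
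\end{abstract}

\section{Introduction}

In a multiple index model (MIM), a response $Y$ depends on a covariate $X\in\R^d$ through a few linear forms, as in
\begin{equation}\label{eq:mim}
Y=f(B^\top X)+\text{noise},\qquad B\in\R^{d\times k}.
\end{equation}
The case $k=1$, where we write $B=\beta$, is the single index model (SIM). It includes one-bit compressed sensing and phase retrieval. The link $f$ is unknown, $B$ has at most $s$ nonzero rows, and the task is to estimate the column space of $B$ from $n$ samples, possibly with $n\ll d$.

\citet{YBL} used Stein's identity to treat covariates with i.i.d.\ entries from a non-Gaussian density $p_0$. They proved the rate $\sqrt{s\log d/n}$ for first-order links and the rate $s\sqrt{\log d/n}$ for second-order links. The second rate is suboptimal by a factor $\sqrt s$, and they posed its improvement as an open question. Both estimators also require exact knowledge of $p_0$. This paper removes the two limitations together.

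\subsection{Motivation}

Take $k=1$. Stein's identity says that the vector with entries $\E[Y\,p_0'(X_j)/p_0(X_j)]$ is parallel to $\beta$. If the score $p_0'/p_0$ is replaced by an estimate, the vector is no longer parallel to $\beta$. The natural bound on the bias is the error of the score estimate, which can decay very slowly.

Now fix two coordinates $j,l$ and any smooth, compactly supported function $\nu(x_j,x_l)$. Integration by parts gives
\[
\int f(\beta^\top x)\begin{pmatrix}\partial_j\nu\\ \partial_l\nu\end{pmatrix}(x_j,x_l)\prod_{r\ne j,l}p_0(x_r)\,dx
=\mu_{jl}\begin{pmatrix}\beta_j\\ \beta_l\end{pmatrix}
\]
for a scalar $\mu_{jl}$. Thus the ratio $\beta_j/\beta_l$ is identified without bias for every $\nu$ with $\mu_{jl}\neq0$. A crude approximation of $p_0\otimes p_0$ suffices to keep $\mu_{jl}$ away from zero. To estimate the integral, we subsample the data so that $X_j$ and $X_l$ have almost exactly a density of our choosing. By independence, this can be done one coordinate at a time, on bins much narrower than $n^{-1/2}$. Our estimator compares each coordinate in this way with fewer than $2k$ \emph{anchor} coordinates.

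\subsection{Related Work}

For Gaussian covariates, optimal rates are known for first-order SIMs \citep{PV}, for sparse phase retrieval and its misspecified versions \citep{CLM,NWL}, and for sparse sliced inverse regression \citep{LLHL}. The approach of \citet{YBL} has been extended to other models with a known score \citep{NYWK,NK}, and \citet{BB} combine scores with slicing.

For an unknown design in fixed dimension, root-$n$ estimators exist under smoothness conditions on the link \citep{HS,HJS}. \citet{AB} bound the prediction risk of sparse SIMs with smooth links. The closest recent work on unknown scores is \citet{Tian}, whose finite-sample bound for a plug-in Stein estimator contains the score estimation error as an additive term. We know of no earlier polynomial-time estimator with the optimal sparse rate when both the link and the marginal densities are unknown and nonparametric.

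Several ingredients are borrowed. Reweighting or resampling a design towards a convenient law appears in \citet{Bri}, \citet{CN}, \citet{NR} and \citet{YXKH}. Those methods change the whole joint law, whereas we change at most $2k$ marginals at a time. Multiplying by a pilot estimate and then thresholding rows follows \citet{CMW}. Our anchor search is a noisy, regularized form of the local search for barycentric and volumetric spanners \citep{AK,BMV}. We use the mean estimator of \citet{Hop} as a subroutine. The statistical query bound uses the hidden-direction method of \citet{DKS}. For Gaussian index models, bounds of this kind are due to \citet{WYW}, \citet{DPLB} and \citet{Chen}.

\subsection{Contributions}

\begin{itemize}
\item We obtain the rate $\sqrt{s(k+\log d)/n}$ in polynomial time, for links of any fixed order and for independent covariates with unknown, possibly different, densities (Theorem~\ref{thm:main}).
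\item For known densities the result needs no burn-in (Theorem~\ref{thm:known}). With $m=2$ this answers the question on MIMs in \citet[\S4.3]{YBL}, under the moment bounds used in their proof.
\item We prove a minimax lower bound that matches in $n,s,k,d$ and the signal strength (Theorem~\ref{thm:minimax}). We also show that Theorem~\ref{thm:main} is false without a burn-in (Theorem~\ref{thm:burn}), and that statistical query algorithms cannot match it for dependent covariates (Theorem~\ref{thm:sq}).
\end{itemize}

\subsection{Notations}

We write $[d]=\{1,\dots,d\}$ and assume $d\ge2$. The Euclidean norm is $|\cdot|$, and $\|\cdot\|_r$ is the $L^r$ norm of a random variable. A function of the $j$-th coordinate is identified with its value at $X_j$. For a matrix $M$, we write $M_j$ for its $j$-th row, $M_J$ for the rows in $J$, and $\sigma_k(M)$ for its $k$-th singular value. For $i\in[d]^m$, let $\alpha_l(i)$ be the number of entries of $i$ equal to $l$. For $d\times k$ matrices with orthonormal columns, let
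\[
\dist(\hat B,B)=\|\hat B\hat B^\top-BB^\top\|_\fro=\sqrt2\,\|(I-\hat B\hat B^\top)B\|_\fro .
\]
This dominates $\min_O\|\hat B-BO\|_\fro$ over orthogonal $O$. The constants $C,c>0$ and those in $O(\cdot)$ depend only on the parameters $m,\gamma,L$ introduced below. Running times count real arithmetic operations, with $m$ fixed.

\section{Index Models}

\begin{definition}[Sparse MIM]\label{def:model}
The entries of $X$ are independent with densities $p_1,\dots,p_d$. The conditional law of $Y$ given $X$ depends only on $B^\top X$. The matrix $B\in\R^{d\times k}$ has orthonormal columns, and the set $S$ of its nonzero rows has at most $s$ elements.
\end{definition}

Fix an integer $m\ge1$. Suppose that each $p_j$ has integrable weak derivatives on $\R$ up to order $m$. These vanish almost everywhere on $\{p_j=0\}$. Define the scores and the score tensor by
\[
t_{j,0}=1,\qquad t_{j,a}=p_j^{(a)}/p_j\quad(a\in[m]),\qquad T_i=\prod_{l=1}^d t_{l,\alpha_l(i)}(X_l)\quad(i\in[d]^m).
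\]
Then $\E t_{j,a}=0$ for $a\ge1$. Let $\phi:\R\to\R^H$, with $H\le d$, be a transformation of the response chosen by the user. Examples are a multiple of $y$, a clipped version of $y$, and a vector of slice indicators.

\begin{assumption}[Moment Assumptions]\label{ass}
There are $L\ge1$, $\gamma\in[2,\infty)$ and $q\in(2,\infty]$ with $1/\gamma+1/q=1/2$ such that
\[
\big\||\phi(Y)|\big\|_q\le1,\qquad \|t_{j,a}\|_{\gamma_a}\le L\quad(j\in[d],\ a\in[m]),\qquad\text{where }\gamma_a=m\gamma/a.
\]
\end{assumption}

For $m=1$ and $|\phi|\le1$, this asks only for bounded Fisher information. We regard $T\otimes\phi(Y)$ as a $d\times d^{m-1}H$ matrix whose rows are indexed by $i_1$, and set
\[
\Sigma=\E[T\otimes\phi(Y)],\qquad\rho=\sigma_k(\Sigma).
\]

\begin{proposition}[Stein's Identity]\label{prop:stein}
Under Assumption~\ref{ass}, $\Sigma=BD$ for some matrix $D$. Moreover, for deterministic $W$ of the appropriate size,
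\begin{equation}\label{eq:var}
\|\la W,T\ra\|_\gamma\le C\|W\|_\fro,\qquad\|\la W,T\otimes\phi(Y)\ra\|_2\le C\|W\|_\fro .
\end{equation}
In particular, $\|\Sigma\|_\fro\le C$ and $\rho\le C/\sqrt k$.
\end{proposition}

\begin{definition}[Links of Order $m$]
The model has a link of order $m$ if $\rho>0$.
\end{definition}

For a smooth link in \eqref{eq:mim} and $\phi(y)=y$, we have $\rho=|\E f'|$ when $m=k=1$, and $\rho=\sigma_k(\E\nabla^2f)$ when $m=2$. These cases contain the first- and second-order links of \citet{YBL}. We do not require $f$ to be smooth or $\E\nabla^2f$ to be definite.

Finally, we need a measure of how soon a density becomes visible in a sample. Put $f_{j,a}=t_{j,a}\,p_j^{1/\gamma_a}\in L^{\gamma_a}(\R)$ and
\begin{align*}
\omega(\theta)=\max_{j\in[d]}\Big\{\PP\big(p_j(X_j)\le3\theta\big)^{1/\gamma}
&+\sum_{a=1}^m\big\|t_{j,a}\one\{p_j\le3\theta\}\big\|_{\gamma_a}\\
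&+\sum_{a=1}^m\sup_{|y|\le\theta}\|f_{j,a}(\cdot-y)-f_{j,a}\|_{L^{\gamma_a}(\R)}\Big\}.
\end{align*}
By dominated convergence and the continuity of translations, $\omega(\theta)\downarrow0$ as $\theta\downarrow0$. If all $p_j$ equal $p_0$, then $\omega$ does not depend on $d$.

\section{Theoretical Results for Index Models with Unknown Densities}

We use two known mean estimators. Given $N$ i.i.d.\ copies of a random variable and $1\le x\le cN$, each bound below holds with probability at least $1-e^{-x}$.
\begin{itemize}
\item[(M1)] For a scalar with variance at most $\sigma^2$, the median of means has error at most $C\sigma\sqrt{x/N}$.
\item[(M2)] For a vector in $\R^k$ with covariance at most $\sigma^2I$, the polynomial-time estimator of \citet{Hop} has Euclidean error at most $C\sigma\sqrt{(k+x)/N}$.
\end{itemize}

\subsection{The Estimator}\label{sec:est}

Set
\[
\Delta=\sqrt{\log d/n},\qquad\theta=\Delta^{1/(20m)},\qquad b=\Delta^{3/2},\qquad K=2k,\qquad N=\lfloor n/7\rfloor.
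\]
Reserve $N$ samples for Step 1. Pair up $6N$ others to form three batches of $N$ triples $(X,Y,X')$, where $X'$ is an independent copy of $X$. Below, $C_1,C_2,C_3$ are sufficiently large constants, chosen in this order.

\paragraph{Step 1: surrogate densities.}
Fix a smooth probability density $\kappa$ supported on $[-1,1]$. Fix a smooth $\chi:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\hat p_l$ be the kernel estimate of $p_l$ with kernel $\kappa$ and bandwidth $\theta^4$. Define
\[
\nu_l=\hat p_l\,\chi(\hat p_l/\theta),\qquad h_{l,a}=\nu_l^{(a)}/\hat p_l\quad(0\le a\le m),
\]
with $h_{l,a}=0$ where $\hat p_l\le\theta$. Partition $\R$ into bins of width $b$. Call a bin $I$ \emph{active} for $l$ if $\int_I\hat p_l\ge3\theta b/4$. Let $z_l$ be the total $\hat p_l$-mass of the active bins, and put $\pi_l(I)=z_l^{-1}\int_I\hat p_l$ for active $I$.

To \emph{resample a list of $N'$ triples in coordinate $l$}, draw $\lfloor(1-\frac1{2K})N'\rfloor$ bins independently from $\pi_l$. For each bin drawn, output the first unused triple whose $X_l$ lies in it. To resample in a set $J$ with $|J|\le K$, do this successively for each $l\in J$. On the resulting triples we evaluate $Z^J=T^J\otimes\phi(Y)$, where
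\[
T^J_i=\prod_{l\in J}h_{l,\alpha_l(i)}(X_l)\prod_{l\notin J:\ \alpha_l(i)\ge1}\big[h_{l,\alpha_l(i)}(X_l)-h_{l,\alpha_l(i)}(X'_l)\big].
\]

\paragraph{Step 2: pilot.}
On the first batch, estimate each entry of $\E Z^\emptyset$ by (M1) with $x=(m+7)\log d$. Set to zero all estimates of absolute value at most $\tau_1=C_1\Delta$, and call the result $\hat\Sigma$. Let the columns of $V$ be its top $k$ right singular vectors.

\paragraph{Step 3: anchors.}
For $|J|\le K$, resample the second batch in $J$. Let $\hat M^J$ be the entrywise estimate (M1) of the mean of $(Z^JV)_J$, with $x=(K+10)\log d$. This matrix is computed only when first needed, and is then stored. With $\eta=C_2K^{3/2}\Delta$, define for $j\in J$
\begin{equation}\label{eq:Lam}
\hat\Lambda(j,J)=\min\big\{|w|^2+\eta^{-2}|w^\top\hat M^J|^2:\ w\in\R^J,\ w_j=1\big\}.
\end{equation}
Start from $A=\emptyset$. While some $j\notin A$ has $\hat\Lambda(j,A\cup\{j\})>32$, perform the following round: add $j$ to $A$, and if now $|A|=K$, delete an element $l$ minimizing $\hat\Lambda(l,A)$. At the end, for each $j\notin A$, let $w^j$ attain the minimum $\hat\Lambda(j,A\cup\{j\})$.

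\paragraph{Step 4: correction and thresholding.}
Use the third batch, resampled separately in $A$ and in each $J=A\cup\{j\}$, and use (M2) with $x=10\log d$. For $j\in A$, let $\hat G_j$ be the estimated mean of $(Z^AV)_j$. For $j\notin A$, let
\[
\hat G_j=\big[\text{estimated mean of }(w^j)^\top(Z^JV)_J\big]-\big[\text{estimated mean of }(w^j_A)^\top(Z^AV)_A\big].
\]
Set to zero all rows with $|\hat G_j|\le\tau_2=C_3\sqrt{(k+\log d)/n}$, and call the result $\tilde G$. Output an orthonormal $\hat B\in\R^{d\times k}$ whose column space contains that of $\tilde G$.

\medskip
If some coordinate has no active bin, a bin runs out of triples, or Step 3 exceeds $Ck\log n$ rounds, the output is arbitrary. The running time is then polynomial in $n$ and $d$. The estimator uses $m,\gamma,L,k$ and $\phi$. It does not use $s$, $\rho$, $\omega$ or the densities.

\subsection{Subspace-Sparse MIM}

\begin{theorem}[Signal Recovery with Unknown Densities]\label{thm:main}
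There are constants $C_0,c_0,C>0$, depending only on $m,\gamma,L$, with the following property. Consider a sparse MIM that satisfies Assumption~\ref{ass} and has a link of order $m$. Suppose that
\begin{align}
n&\ge C_0\,\rho^{-2}H\,s^m\log d,\label{eq:n}\\
\theta+\omega(\theta)&\le c_0\,\rho\,k^{-m-3},\qquad\text{where }\theta=(\log d/n)^{1/(40m)}.\label{eq:burn}
\end{align}
Then, with probability at least $1-d^{-2}$, the estimator of \S\ref{sec:est} satisfies
\begin{equation}\label{eq:rate}
\dist(\hat B,B)\le\frac C\rho\sqrt{\frac{s(k+\log d)}n}.
\end{equation}
\end{theorem}

The modulus $\omega$ enters only through the burn-in condition \eqref{eq:burn}, and has no effect on \eqref{eq:rate}. For i.i.d.\ entries, \eqref{eq:burn} holds as soon as $n\ge n_0\log d$, where $n_0$ depends only on $p_0,k,\rho,m,\gamma,L$. If $\omega$ decays like a power, as for Gaussian, logistic and Student densities, then $n_0$ is polynomial in $k/\rho$. The exponents in \eqref{eq:burn} have not been optimized. When the densities are known, the condition disappears.

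\begin{theorem}[Signal Recovery with Known Densities]\label{thm:known}
In the setting of Theorem~\ref{thm:main}, suppose that the densities are known. Then, under \eqref{eq:n} alone, a polynomial-time estimator satisfies \eqref{eq:rate} with probability at least $1-d^{-2}$.
\end{theorem}

We now specialize to the two sparse settings of \citet{YBL}.

\begin{corollary}[First- and Second-order Links]\label{cor}
Let the entries of $X$ be i.i.d.\ with unknown density $p_0$, and put $s_0=-p_0'/p_0$. Each bound below holds in polynomial time with probability at least $1-d^{-2}$, where $C$ depends only on $M$.
\begin{enumerate}
\item[(a)] Let $m=k=1$. Suppose that $\E Y^4$ and $\E s_0^4$ are at most $M$, and that $\rho_0=|\E[YT]|>0$. If $n\ge(Cs/\rho_0^2+n_0)\log d$, then $\dist(\hat\beta,\beta)\le C\rho_0^{-1}\sqrt{s\log d/n}$.
\item[(b)] Let $m=2$. Suppose that $\E Y^6$, $\E s_0^6$ and $\E|s_0'|^3$ are at most $M$, and that $\rho_0=\sigma_k(\E[YT])>0$. If $n\ge(Cs^2/\rho_0^2+n_0)\log d$, then $\dist(\hat B,B)\le C\rho_0^{-1}\sqrt{s(k+\log d)/n}$.
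\end{enumerate}
Here $n_0$ depends only on $p_0,M,k,\rho_0$. If $p_0$ is known, one can take $n_0=0$.
\end{corollary}

\begin{proof}
Take $\phi(y)=M^{-1/q}y$. Use $\gamma=q=4$ in (a). In (b), use $\gamma=3$, $q=6$ and $t_{j,2}=s_0^2-s_0'$.
\end{proof}

The bound on $\E|s_0'|^3$ is not listed in the moment assumption of \citet{YBL}, but their proof uses it for the diagonal entries of $T$.

\begin{remark}[Responses with infinite variance]
Let $\gamma'=\gamma/(\gamma-1)$. Keep the assumption on the scores, and suppose only that $\|Y\|_r\le1$ for some $r>\gamma'$ and that $\sigma_k(\E[YT])\ge\rho_0$. Let $Y_\tau$ be $Y$ clipped to $[-\tau,\tau]$. By \eqref{eq:var} and H\"older's inequality,
\[
\|\E[(Y-Y_\tau)T]\|_\fro\le C\|Y-Y_\tau\|_{\gamma'}\le C\tau^{1-r/\gamma'}.
\]
For $\tau=(2C/\rho_0)^{\gamma'/(r-\gamma')}$, both theorems therefore apply to $\phi(Y)=Y_\tau/\tau$ with $\rho\ge\rho_0/(2\tau)$. So for fixed $\rho_0$, the rates in Corollary~\ref{cor} persist when $Y$ has any moment of order above $4/3$ in (a), or above $3/2$ in (b).
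\end{remark}

\subsection{Optimality}

In this subsection $Y\in\{\pm1\}$ and $\phi(y)=y$. We begin with the rate.

\begin{theorem}[Minimax Lower Bound]\label{thm:minimax}
Let $m\ge2$ or $m=k=1$. Let $2k\le s\le cd$ and $0<\rho_0\le c/\sqrt k$. For every estimator there is a sparse MIM with $X\sim N(0,I_d)$ and $\rho\ge\rho_0$ under which, with probability at least $1/2$,
\[
\dist(\hat B,B)\ge c\min\Big\{1,\ \frac1{\rho_0}\sqrt{\frac{s(k+\log(d/s))}n}\Big\}.
\]
\end{theorem}

This matches \eqref{eq:rate} whenever $\log(d/s)\asymp\log d$. For $m\ge2$ and $n\le d$, that relation follows from \eqref{eq:n}.

One might hope that \eqref{eq:n} alone suffices for unknown densities too. It does not.

\begin{theorem}[A Burn-in is Necessary]\label{thm:burn}
For all $m$ and $\gamma$ there are $L,\rho_0>0$ with the following property. For all $n,d$ and every estimator, there is a model with i.i.d.\ covariates, $s=k=1$ and $\rho=\rho_0$ that satisfies Assumption~\ref{ass}, and under which $\dist(\hat\beta,\beta)\ge1/\sqrt2$ with probability at least $1/3$.
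\end{theorem}

The last result concerns computation. A statistical query (SQ) algorithm with tolerance $\tau$ adaptively chooses functions $\psi$ with values in $[-1,1]$, and receives $\E\psi(X,Y)$ up to an adversarial error of at most $\tau$. The quantity $\tau^{-2}$ plays the role of the sample size.

\begin{theorem}[SQ Lower Bounds]\label{thm:sq}
Let $s$ be prime, let $d=s^2$, and let $1\le\ell\le s/2$ be an integer. In each setting below there is a family of $s$-sparse SIMs with the following property. Every SQ algorithm with $\tau^{-2}\le\frac12(s/\ell)^r$ and at most $\frac14s^{\ell+1-r}$ queries has $\dist(\hat\beta,\beta)>1/2$ with probability at least $1/4$, for some member of the family and some valid answers.
\begin{enumerate}
\item[(a)] Here $r=m$, $X\sim N(0,I_d)$, and $\rho>0$ depends only on $m$.
\item[(b)] Here $r\ge2$ is any integer, and $X$ has dependent entries with joint density $p$. We have $\E[Y\nabla p(X)/p(X)]=\rho\beta$, where $\rho>0$ depends only on $r$. The marginals satisfy Assumption~\ref{ass} with $m=1$ and $\gamma=2$, and $\omega(\theta)\to0$, both uniformly in $s$.
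\end{enumerate}
\end{theorem}

Take $\ell$ to be a large constant. Part (a), which is known in other forms \citep{WYW,Chen}, says that algorithms with polynomially many queries need the power $s^m$ in \eqref{eq:n}. Part (b) says that without independence no fixed power of $s$ suffices for them, even for first-order links.

\section{Conclusion}

For independent covariates, the optimal rate in sparse index models can be attained in polynomial time without knowing the link or the covariate densities. The cost of not knowing the densities is a burn-in, and some such cost is unavoidable. We have not determined how the best burn-in depends on $k$, $\rho$ and $\omega$. We also leave open the low-rank matrix and tensor models with unknown densities.

\appendix
\section{Proofs of the Main Results}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $\eps=\theta+\omega(\theta)$ and $\delta=K^{m+1}\eps$. By \eqref{eq:burn},
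\begin{equation}\label{eq:small}
\delta\le Cc_0\,\rho/K^2 .
\end{equation}
Since $\rho\le C$, we can make $K^2\delta$ as small as we wish by the choice of $c_0$. Also $n/\log d=\theta^{-40m}$, so every use of (M1) and (M2) below has $x\le cN$.

Let $\lambda_l(x)=\pi_l(I)/\PP(X_l\in I)$ if $x$ lies in an active bin $I$, and $\lambda_l(x)=0$ otherwise. Let $\PP_J$ be the law of a triple reweighted by $\prod_{l\in J}\lambda_l(X_l)$, and let $\E_J$ be its expectation. The following lemma, proved in \S\ref{sec:key}, contains everything we need from Step 1.

\begin{lemma}\label{lem:key}
With probability at least $1-d^{-6}$, the output of Step 1 has the following properties for all $|J|\le K$.
\begin{enumerate}
\item[(i)] A batch resampled in $J$ can be coupled with an i.i.d.\ sample from $\PP_J$, of deterministic size at least $N/3$, so that the two agree with probability at least $1-d^{-K-10}$.
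\item[(ii)] $\E_J\la W,Z^J\ra^2\le C\|W\|_\fro^2$ for all $W$.
\item[(iii)] $\E Z^\emptyset$ has at most $Hs^m$ nonzero entries, and $\|\E Z^\emptyset-\Sigma\|_\fro\le C\delta$.
\item[(iv)] There is a matrix $D_J$ with $\|D_J-D\|_\fro\le C\delta$ and $\|(\E_JZ^J)_J-B_JD_J\|_\fro\le\Delta$.
\end{enumerate}
\end{lemma}

We work on this event and analyze each step conditionally on the preceding ones.

\paragraph{The pilot.}
By (ii), (M1) and a union bound over at most $d^{m+1}$ entries, all entrywise errors are at most $\tau_1$, except with probability $d^{-6}$. After thresholding, the zero entries of $\E Z^\emptyset$ are estimated exactly and the others have error at most $2\tau_1$. By (iii), \eqref{eq:n} and \eqref{eq:small},
\[
\|\hat\Sigma-\Sigma\|_\fro\le2\tau_1\sqrt{Hs^m}+C\delta\le\rho/4.
\]
Put $G=\Sigma V=BDV$. Then $\sigma_k(DV)=\sigma_k(G)\ge\sigma_k(\hat\Sigma)-\rho/4\ge\rho/2$. Define
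\[
R_J=(DV)^{-1}D_JV,\qquad M^J=(\E_JZ^J)_JV.
\]
By (iv) and \eqref{eq:small},
\begin{equation}\label{eq:R}
\|R_J-I\|_\op\le\frac1{10K^2},\qquad\|M^J-G_JR_J\|_\op\le\Delta .
\end{equation}

\paragraph{The anchors.}
For the analysis, regard $\hat M^J$ as computed for all $J$ in advance. There are at most $d^{K+1}$ sets $J$, and each $\hat M^J$ has at most $\min\{K^2,d^2\}$ entries. By (i), (ii) and (M1), all of these entries have error at most $C\sqrt K\Delta$, except with probability $d^{-9}+d^{-7}$. For large $C_2$, this and \eqref{eq:R} give
\begin{equation}\label{eq:crude}
\|\hat M^J-G_JR_J\|_\op\le\eta/10\qquad\text{for all }|J|\le K.
\end{equation}

\begin{lemma}\label{lem:anchor}
Under \eqref{eq:R} and \eqref{eq:crude}, Step 3 stops within $Ck\log n$ rounds with $|A|<K$. For each $j\notin A$, we have $|w^j|\le8$ and $|(w^j)^\top G_{A\cup\{j\}}|\le8\eta$.
\end{lemma}

The proof is in \S\ref{sec:anchor}.

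\paragraph{The correction.}
Fix $j\notin A$, and write $J=A\cup\{j\}$ and $w=w^j$. Since $w_A^\top G_A=w^\top G_J-G_j$, we have the identity
\[
w^\top G_JR_J-w_A^\top G_AR_A=G_jR_A+w^\top G_J(R_J-R_A).
\]
The matrix $R_A$ in the first term on the right is the same for all $j$. By \eqref{eq:R} and Lemma~\ref{lem:anchor},
\[
|w^\top M^J-w_A^\top M^A-G_jR_A|\le16\Delta+\frac{8\eta}{5K^2}\le C\Delta .
\]
For $j\in A$, \eqref{eq:R} gives $|M^A_j-G_jR_A|\le\Delta$ directly.

By (ii) and $|w^j|\le8$, each of the at most $2d$ random vectors in Step 4 has covariance at most $CI$. Hence (i) and (M2) show that, for large $C_3$ and except with probability $3d^{-9}$,
\[
\max_{j\in[d]}|\hat G_j-G_jR_A|\le\tau_2 .
\]
Rows outside $S$ are therefore set to zero, and $\|\tilde G-GR_A\|_\fro\le2\tau_2\sqrt s$. Now $(I-\hat B\hat B^\top)\tilde G=0$ and $\sigma_k(DVR_A)\ge\rho/4$. It follows that
\[
\frac\rho4\,\|(I-\hat B\hat B^\top)B\|_\fro\le\|(I-\hat B\hat B^\top)GR_A\|_\fro\le2\tau_2\sqrt s,
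\]
which is \eqref{eq:rate}. The failure probabilities sum to less than $d^{-2}$. \qed

\subsection{Proof of Theorem~\ref{thm:known}}

Let $Z=T\otimes\phi(Y)$. If $i$ contains some $l\notin S$, then $T_i$ has a centered factor that is independent of $Y$ and of the other factors. So $\Sigma=\E Z$ has at most $Hs^m$ nonzero entries. Run Step 2 on $Z$. By \eqref{eq:var} and \eqref{eq:n}, the argument above gives $\sigma_k(DV)\ge\rho/2$.

On a fresh batch, estimate each row of $G=\E ZV$ by (M2) with $x=10\log d$. By \eqref{eq:var}, all errors are at most $\tau_2$, except with probability $d^{-9}$. Threshold as in Step 4 and conclude as above, with $I$ in place of $R_A$. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}

Let $\He_a$ denote the monic Hermite polynomials, and let $U\sim N(0,1)$. For a small constant $c_1$, put
\[
v=c_1/\sqrt k,\qquad e(u)=\exp(\mathrm iv\He_m(u)),\qquad\vartheta=\E e(U).
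\]
Taylor expansion gives $\vartheta=1+O(v^2)$, so $|\vartheta|^{-k}\le2$. It also gives $\E[e\He_m]=\mathrm i\,v\,m!+O(v^2)$, and $\E[e\He_a]=O(v^2)$ for $1\le a<m$. Define
\[
g(u)=\frac{2\rho_0}v\operatorname{Im}\prod_{r=1}^k\frac{e(u_r)}\vartheta .
\]
Since $\rho_0\le c/\sqrt k$, we have $|g|\le1/2$. Let $Y\in\{\pm1\}$ have conditional mean $g(B^\top X)$.

By rotation invariance, $\Sigma$ has the same nonzero singular values as the $k\times k^{m-1}$ unfolding of the $m$-th Hermite coefficient tensor of $g$. Consider the $k\times k$ submatrix formed by the columns $(r,\dots,r)$. Its diagonal entries are $2\rho_0(m!+O(v))$. Its off-diagonal entries are
\[
\frac{2\rho_0}v\operatorname{Im}\big(\vartheta^{-2}\,\E[e\He_1]\,\E[e\He_{m-1}]\big)=O(\rho_0v^3).
\]
As $kv^3\le c_1^3$, we obtain $\rho\ge\rho_0$.

Let $B,B'$ have columns $\beta_r,\beta'_r$. The Kullback--Leibler divergence between the two laws of $(X,Y)$ is at most
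\begin{align*}
2\E\big(g(B^\top X)-g(B'^\top X)\big)^2
&\le C\rho_0^2\,\E\Big(\sum_r\big[\He_m(\beta_r^\top X)-\He_m(\beta_r'^\top X)\big]\Big)^2\\
&=2C\,m!\,\rho_0^2\Big(k-\sum_{r,r'}\la\beta_r,\beta'_{r'}\ra^m\Big)\le C'\rho_0^2\|B-B'\|_\fro^2 .
\end{align*}
For $r=r'$ we used $1-x^m\le m(1-x)$ on $[-1,1]$. For $r\ne r'$, which occurs only if $m\ge2$, we used $|\la\beta_r,\beta'_{r'}\ra|^m\le\la\beta_r,\beta'_{r'}-\beta_{r'}\ra^2$.

The Varshamov--Gilbert bound gives a $1/2$-separated family $\mathcal W$ of $(d-k)\times k$ matrices, each of unit Frobenius norm and with at most $s-k$ nonzero rows, such that $\log|\mathcal W|\ge cs(k+\log(d/s))$. To see this, take the larger of a packing of sign matrices on $s-k$ fixed rows and a packing of $(s-k)$-sparse binary vectors in one column. For $\zeta\le1/4$, put
\[
B^W=\begin{pmatrix}(I-\zeta^2W^\top W)^{1/2}\\ \zeta W\end{pmatrix}.
\]
The upper block is within $\zeta^2$ of $I$ in Frobenius norm, so $\|B^W-B^{W'}\|_\fro\le4\zeta$. Comparing the lower left blocks of the projectors gives $\dist(B^W,B^{W'})\ge\zeta(1/2-2\zeta^2)\ge\zeta/4$ for $W\ne W'$. Fano's inequality with $\zeta^2=c\min\{1,\log|\mathcal W|/(n\rho_0^2)\}$ completes the proof. \qed

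\subsection{Proof of Theorem~\ref{thm:burn}}

Let $\psi$ be the density proportional to $\exp(-1/(x(1-x)))$ on $(0,1)$. All its scores have all moments. For a large integer $R$, let $U_1,\dots,U_R$ be independent and uniform on $[0,R]$, and put
\[
x_r=(R+2)r+U_r,\qquad p_0=\frac1R\sum_{r=1}^R\psi(\cdot-x_r).
\]
The summands have disjoint supports, so the scores of $p_0$ have the same moments as those of $\psi$. Write the covariates as $X_{ij}=x_{r_{ij}}+\xi_{ij}$, with $r_{ij}$ uniform on $[R]$ and $\xi_{ij}\sim\psi$. Under hypothesis $j\in\{1,2\}$, let $Y_i=\operatorname{sign}\psi^{(m)}(\xi_{ij})$. Given $p_0$, this is a SIM with $\beta=e_j$ and $\rho=\rho_0:=\int|\psi^{(m)}|$.

Now average over $U_1,\dots,U_R$. The labels $r_{ij}$ are distinct except with probability $(nd)^2/R$. Given distinct labels and all the $\xi_{ij}$, replacing every $X_{ij}$ by $x_{r_{ij}}$ changes the law of the data by at most $nd/R$ in total variation. After this replacement, the responses are independent of the covariates, and the data have the same law under both hypotheses.

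For large $R$, every test therefore has average error probability at least $1/3$. Since $\dist(e_1,e_2)=\sqrt2$, the claim holds for some $j$ and some value of $U_1,\dots,U_R$. \qed

\subsection{Proof of Theorem~\ref{thm:sq}}

Let $v_0,v_1$ be smooth and compactly supported, with $|v_0|+|v_1|\le1/2$. Let both be orthogonal under $N(0,1)$ to all polynomials of degree less than $r$. Let $\PP_0=N(0,I_d)\otimes\mathrm{Unif}\{\pm1\}$, and let $\PP_\beta$ have density $1+\Psi_\beta$ with respect to $\PP_0$, where
\[
\Psi_\beta(x,y)=v_0(\beta^\top x)+y\,v_1(\beta^\top x).
\]
Under $\PP_\beta$, the law of $Y$ given $X$ depends only on $\beta^\top X$.

For (a), take $v_0=0$ and $\E[v_1\He_m]\ne0$. For (b), take $v_0\ne0$. The function $v_0'/(1+v_0)$ is nonzero and compactly supported, so it is not a polynomial. We can thus choose $v_1$ so that the Gaussian mean $\rho:=\E[v_1v_0'/(1+v_0)]$ is positive. The joint score is
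\[
\nabla p(x)/p(x)=-x+\beta\,\frac{v_0'}{1+v_0}(\beta^\top x),
\]
and hence $\E_\beta[Y\nabla p/p]=\rho\beta$. The $j$-th marginal is the standard Gaussian density times $1+\E v_0(\beta_jx+(1-\beta_j^2)^{1/2}U)$, where $U\sim N(0,1)$. This factor lies in $[1/2,3/2]$, and its first two derivatives are bounded uniformly in $\beta$. The claims on $L$ and $\omega$ follow.

Identify $[d]$ with $\mathbb F_s^2$. Let $\beta$ range over the normalized indicators of graphs of polynomials of degree at most $\ell$. There are $s^{\ell+1}$ such vectors, and their pairwise inner products lie in $[0,\ell/s]$. Hermite expansion gives $|\E_0\Psi_\beta\Psi_{\beta'}|\le|\la\beta,\beta'\ra|^r$.

Suppose that a query $\psi$ has $\E_\beta\psi-\E_0\psi>\tau$ for $R$ values of $\beta$. Summing over these values and using the Cauchy--Schwarz inequality,
\[
R^2\tau^2\le\E_0\Big(\sum_\beta\Psi_\beta\Big)^2\le R+R^2(\ell/s)^r\le R+R^2\tau^2/2.
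\]
So $R\le2/\tau^2\le s^r$. The same holds for $-\psi$. The answer $\E_0\psi$ is thus valid for all but $2s^r$ values of $\beta$.

Give this answer whenever it is valid. For each value of the algorithm's randomness, at least half of the vectors $\beta$ then lead to one and the same output. That output is within distance $1/2$ of at most one of them, because their pairwise distances exceed $1$. For uniformly random $\beta$, the success probability is at most $1/2+s^{-\ell-1}\le3/4$. \qed

\section{Proof of Auxiliary Results}

\subsection{A Moment Inequality and Proof of Proposition~\ref{prop:stein}}

Consider arrays $\xi=(\xi_{i,l})$, indexed by $i\in[d]^m$ and $l\in[d]$, in which $\xi_{i,l}$ is a function of $(X_l,X'_l)$. Put $T[\xi]_i=\prod_l\xi_{i,l}$ and $\Sigma[\xi]=\E[T[\xi]\otimes\phi(Y)]$. For $|J|\le K$, call $\xi$ \emph{$J$-regular} if the following hold.
\begin{itemize}
\item For $l\notin J$, we have $\xi_{i,l}=1$ if $\alpha_l(i)=0$, and $\E\xi_{i,l}=0$ otherwise.
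\item For $l\in J$, the variable $\xi_{i,l}$ depends on $i$ only through $\alpha_l(i)$.
\item We have $\|\xi_{i,l}\|_\gamma\le1+1/K$ if $\alpha_l(i)=0$, and $\|\xi_{i,l}\|_\gamma\le C$ otherwise.
\end{itemize}
The distance between two arrays is $\max_{i,l}\|\xi_{i,l}-\xi'_{i,l}\|_\gamma$. The true array $\xi^*_{i,l}=t_{l,\alpha_l(i)}$ is $J$-regular for every $J$.

\begin{lemma}\label{lem:poly}
(a) If $\xi$ is $\emptyset$-regular, then $\|\la W,T[\xi]\ra\|_\gamma\le C\|W\|_\fro$.

(b) If $\xi,\xi'$ are $J$-regular and at distance at most $x$, then $\|\la W,T[\xi]-T[\xi']\ra\|_\gamma\le CK^{m+1}x\|W\|_\fro$.

(c) Both bounds hold in $L^2$ after tensoring with $\phi(Y)$. In particular, in case (b), $\|\Sigma[\xi]-\Sigma[\xi']\|_\fro\le CK^{m+1}x$.
\end{lemma}

\begin{proof}
By the inequalities of Burkholder and Minkowski, martingale differences $\delta_r$ satisfy $\|\sum_r\delta_r\|_\gamma^2\le C\sum_r\|\delta_r\|_\gamma^2$. Suppose that, for $E\subset[d]$ with $|E|\le m$, the variable $Q_E$ depends only on the pairs $(X_l,X_l')$ with $l\in E$, and has mean zero in each of these pairs when the others are fixed. Then
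\begin{equation}\label{eq:mart}
\Big\|\sum_EQ_E\Big\|_\gamma^2\le C\sum_E\|Q_E\|_\gamma^2 .
\end{equation}
Indeed, treat each size $|E|$ separately. Group the sets by their largest element and apply the martingale inequality. Within each group, repeat with the next largest element, and so on.

For (a), let $Q_E$ be the sum of $W_iT[\xi]_i$ over those $i$ whose set of entries is $E$. There are at most $m^m$ such $i$, and $\|T[\xi]_i\|_\gamma\le C$ by independence. Now apply \eqref{eq:mart}.

For (b), partition the indices $i$ by the pattern $(\alpha_l(i))_{l\in J}$. There are at most $(K+1)^m$ patterns. Fix one, and let $W^\circ$ be the corresponding part of $W$. Its contribution to $\la W,T[\xi]\ra$ is $P[\xi]Q[\xi]$, where
\[
P[\xi]=\prod_{l\in J}\xi_{i,l},\qquad Q[\xi]=\sum_iW^\circ_i\prod_{l\notin J}\xi_{i,l},
\]
and $P[\xi]$ is the same for all $i$ with this pattern. Independence and telescoping give $\|P[\xi]\|_\gamma\le C$ and $\|P[\xi]-P[\xi']\|_\gamma\le CKx$. Grouping by the set of entries of $i$ outside $J$ and using \eqref{eq:mart} gives
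\[
\|Q[\xi]\|_\gamma\le C\|W^\circ\|_\fro,\qquad\|Q[\xi]-Q[\xi']\|_\gamma\le Cx\|W^\circ\|_\fro .
\]
The variables $P$ are independent of the variables $Q$. So this pattern contributes at most $CKx\|W^\circ\|_\fro$ to the difference. Summing over patterns proves (b).

For (c), let $W^1,\dots,W^H$ be the slices of $W$. For any random tensor $T'$, the Cauchy--Schwarz, H\"older and Minkowski inequalities give
\[
\|\la W,T'\otimes\phi(Y)\ra\|_2\le\big\||\phi(Y)|\big\|_q\,\Big\|\Big(\sum_r\la W^r,T'\ra^2\Big)^{1/2}\Big\|_\gamma\le\Big(\sum_r\|\la W^r,T'\ra\|_\gamma^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stein}]
Lemma~\ref{lem:poly}, applied to $\xi^*$, gives \eqref{eq:var}. Write $\E[\phi_r(Y)\mid X]=g_r(B^\top X)$, with $g_r$ Borel and finite. We claim that, whenever $F$, its weak gradient $\nabla F$ and $g_r(B^\top x)\nabla F(x)$ are integrable on $\R^d$,
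\begin{equation}\label{eq:weak}
\int g_r(B^\top x)\nabla F(x)\,dx\ \text{ lies in the column space of }B.
\end{equation}
Let $B^\top v=0$. On almost every line parallel to $v$, the function $g_r(B^\top x)$ is constant and $\partial_vF$ integrates to zero. By Fubini's theorem the vector in \eqref{eq:weak} is orthogonal to $v$, which proves the claim. For $i'\in[d]^{m-1}$ and $F=\prod_lp_l^{(\alpha_l(i'))}$, this vector is column $(i',r)$ of $\Sigma$.
\end{proof}

\subsection{Properties of the Surrogate Densities}

In the next lemma we omit the coordinate index $l$.

\begin{lemma}\label{lem:dens}
Under \eqref{eq:burn}, with probability at least $1-d^{-6}$, the following hold for every coordinate.
\begin{enumerate}
\item[(a)] $0\le h_0\le1$, and $\|h_a-t_a\|_\gamma\le C\eps$ for $0\le a\le m$.
\item[(b)] $\|(ph_a)'/p-t_{a+1}\|_\gamma\le C\eps$ for $1\le a<m$.
\item[(c)] The union $\Omega$ of the active bins contains the support of $\nu$. On $\Omega$ we have $p\ge\theta/2$, $\lambda=1+O(\eps)$ and $\hat p/(zp)=1+O(\eps)$.
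\item[(d)] $\|\lambda h_a-\nu^{(a)}/(zp)\|_\gamma\le C\Delta^{5/4}$ for $0\le a\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Dvoretzky--Kiefer--Wolfowitz inequality, with probability at least $1-d^{-6}$ all $d$ empirical distribution functions are uniformly within $C\Delta$ of the true ones. Let $\kappa_\theta$ be the kernel at bandwidth $\theta^4$. Integration by parts and $\Delta=\theta^{20m}$ give
\begin{equation}\label{eq:dkw}
\sup|\hat p^{(a)}-\kappa_\theta*p^{(a)}|\le C\Delta\theta^{-4(a+1)}\le C\theta^2\qquad(0\le a\le m).
\end{equation}
We have $p\le\int|p'|\le L$, and so $\int(p')^2\le L^3$. Hence $|p(x)-p(y)|\le C\theta^2$ when $|x-y|\le\theta^4$, and $\sup|\hat p-p|\le C\theta^2$. On $U=\{p\ge\theta/2\}$ it follows that $\hat p/p=1+O(\theta)$, and that $p(x-y)/p(x)=1+O(\theta)$ for $|y|\le\theta^4$.

Put $\hat t_a=\hat p^{(a)}/\hat p$ on $U$. Since $p^{(a)}=f_ap^{1-1/\gamma_a}$, \eqref{eq:dkw} shows that on $U$
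\[
p^{1/\gamma_a}\,\hat t_a=\kappa_\theta*f_a+O(\theta)\big(\kappa_\theta*|f_a|+p^{1/\gamma_a}\big).
\]
Also $\|\kappa_\theta*f_a-f_a\|_{L^{\gamma_a}(\R)}\le\omega(\theta)$. Therefore, for $a\in[m]$,
\begin{equation}\label{eq:that}
\|(\hat t_a-t_a)\one_U\|_{\gamma_a}\le C\eps,\qquad\|\hat t_a\one_{U\cap\{p\le3\theta\}}\|_{\gamma_a}\le C\eps .
\end{equation}

(a) Write $\nu=\theta\,\Xi(\hat p/\theta)$ with $\Xi(x)=x\chi(x)$. Each function $x^{r-1}\Xi^{(r)}(x)$, $r\ge1$, is bounded and vanishes for $x\le1$. So for $a\ge1$ the chain rule gives
\begin{equation}\label{eq:faa}
|h_a|\le C\,\one_U\sum_{r=1}^a\ \sum_{\substack{a_1+\dots+a_r=a\\ a_1,\dots,a_r\ge1}}|\hat t_{a_1}\cdots\hat t_{a_r}| .
\end{equation}
On $\{p>3\theta\}$ we have $h_0=1$ and $h_a=\hat t_a$. On $\{p\le3\theta\}$ we use \eqref{eq:that}, \eqref{eq:faa} and H\"older's inequality, noting that $\sum_u1/\gamma_{a_u}=1/\gamma_a$. Together these give $\|h_a-t_a\|_{\gamma_a}\le C\eps$ for $a\ge1$, and $\gamma_a\ge\gamma$. Finally, $h_0=\chi(\hat p/\theta)$ lies in $[0,1]$, so $\|h_0-1\|_\gamma\le\PP(p\le3\theta)^{1/\gamma}\le\eps$.

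(b) Differentiation gives $(ph_a)'/p=h_{a+1}+h_a(t_1-\hat t_1)\one_U$. By H\"older's inequality and \eqref{eq:that}, the last term has $L^{\gamma_{a+1}}$ norm at most $C\eps$. Now use (a).

(c) Since $b\le\theta^4$, both $p$ and $\hat p$ vary by $O(\theta^2)$ on each bin. Thus
\[
\{p>3\theta\}\subset\{\hat p\ge\theta\}\subset\Omega\subset U.
\]
It follows that $z=(1+O(\theta))\int_\Omega p=1+O(\eps)$. The remaining claims follow from $\hat p/p=1+O(\theta)$ on $U$.

(d) Put $\varrho=\hat p/p$. On an active bin $I$, the constant $z\lambda$ is a weighted average of $\varrho$ over $I$, and $\varrho'=\varrho(\hat t_1-t_1)$. Moreover, $p$ is constant on $I$ up to a factor $2$. So on $I$,
\[
|z\lambda-\varrho|\le\int_I|\varrho'|\le Cb\;\E\big[|\hat t_1-t_1|\ \big|\ X\in I\big].
\]
Jensen's inequality and \eqref{eq:that} give $\|(\lambda-\varrho/z)\one_\Omega\|_\gamma\le Cb$. By \eqref{eq:dkw} and $p\le L$, we have $|\hat p^{(a)}|\le C\theta^{-4a}$. Hence $|\hat t_a|\le C\theta^{-5a}$ on $U$, and \eqref{eq:faa} gives $\sup|h_a|\le C\theta^{-5m}$. Since $\nu^{(a)}/(zp)=h_a\varrho/z$ and $b\,\theta^{-5m}=\Delta^{5/4}$, (d) follows.
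\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:key}

Work on the event of Lemma~\ref{lem:dens}. By part (c) of that lemma and \eqref{eq:small}, both $\lambda_l$ and $\hat p_l/(z_lp_l)$ are at most $1+1/(4K)$ on the active bins.

(i) Suppose that we resample $N'\ge N/3$ i.i.d.\ triples from $\PP_{J'}$ in a coordinate $l\notin J'$. By independence, $X_l$ still has density $p_l$ under $\PP_{J'}$. Extend the list to an infinite i.i.d.\ sequence. The successive triples that fall in the various active bins form independent i.i.d.\ sequences with the corresponding conditional laws. On the infinite list, the output is therefore exactly i.i.d.\ with law
\[
\sum_I\pi_l(I)\,\PP_{J'}(\,\cdot\mid X_l\in I)=\PP_{J'\cup\{l\}}.
\]
The finite list gives the same output unless the demand for some bin exceeds its supply.

The supply of an active bin $I$ is binomial with mean $\mu=N'\PP(X_l\in I)\ge N\theta b/6$. The demand is binomial with mean at most $(1-\frac1{2K})(1+\frac1{4K})\mu\le(1-\frac1{4K})\mu$. By Chernoff's bound, demand exceeds supply with probability at most $2e^{-c\mu/K^2}$. Since $n=\theta^{-40m}\log d$, $b=\theta^{30m}$ and $K\theta\le1$, we have $\mu/K^2\ge cK\theta^{-6}\log d$.

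There are at most $2/(\theta b)$ active bins and at most $K$ stages. For small $c_0$, the total failure probability is at most
\[
4K\theta^{-30m-1}\exp(-cK\theta^{-6}\log d)\le d^{-K-10}.
\]
The list always has length at least $(1-\frac1{2K})^KN-K\ge N/3$.

(ii) The density of $\PP_J$ with respect to $\PP$ is at most $(1+\frac1{4K})^K\le2$. So it suffices to bound the second moment under $\PP$. The array defining $T^J$ is $J$-regular. Replacing every $h_{l,a}$ in it by $t_{l,a}$ gives an array that is both $J$-regular and $\emptyset$-regular. By Lemma~\ref{lem:dens}(a), the two arrays are at distance at most $C\eps$. Lemma~\ref{lem:poly} now gives $\|\la W,Z^J\ra\|_2\le C(1+\delta)\|W\|_\fro$.

(iii) Put $\bar h_{l,0}=1$, and $\bar h_{l,a}=h_{l,a}-\E h_{l,a}$ for $a\ge1$. Integrating out $X'$ shows that $\E_JZ^J=\Sigma[\xi]$ for the $J$-regular array
\[
\xi_{i,l}=\lambda_lh_{l,\alpha_l(i)}\quad(l\in J),\qquad\xi_{i,l}=\bar h_{l,\alpha_l(i)}\quad(l\notin J).
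\]
Take $J=\emptyset$. Then $\xi$ is within $C\eps$ of $\xi^*$, and Lemma~\ref{lem:poly}(c) gives the norm bound. If $i$ contains some $l\notin S$, then $\xi_{i,l}$ is centered and independent of $Y$ and of the other factors. The corresponding entries of $\Sigma[\xi]$ vanish.

(iv) Keep the array $\xi$ just defined, now for general $J$. Put $u_{l,a}=\nu_l^{(a)}/(z_lp_l)$ for $l\in J$, and $u_{l,a}=\bar h_{l,a}$ for $l\notin J$. The array $\xi'_{i,l}=u_{l,\alpha_l(i)}$ is $J$-regular. By Lemmas~\ref{lem:dens}(d) and~\ref{lem:poly}(c), and since $\Delta^{1/4}\le\eps$,
\begin{equation}\label{eq:fine}
\|\E_JZ^J-\Sigma[\xi']\|_\fro\le CK^{m+1}\Delta^{5/4}\le C\delta\Delta\le\Delta .
\end{equation}
For $i=(j,i')$ with $i'\in[d]^{m-1}$, define a third array by
\[
\xi''_{i,l}=u_{l,\alpha_l(i')}\quad(l\ne j),\qquad\xi''_{i,j}=(p_j\,u_{j,\alpha_j(i')})'/p_j .
\]
It has three properties.

First, let $F_{i'}=\prod_lp_l\,u_{l,\alpha_l(i')}$. Each $h_{l,a}$ is smooth with compact support, so every factor of $F_{i'}$ is integrable and has an integrable derivative. We have $\partial_jF_{i'}=T[\xi'']_{(j,i')}\prod_lp_l$ almost everywhere. By \eqref{eq:weak}, $\Sigma[\xi'']=BD_J$ for some matrix $D_J$.

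Second, for $j\in J$ we have $(p_ju_{j,a})'/p_j=u_{j,a+1}$ exactly. So the rows in $J$ of $\Sigma[\xi']$ and $\Sigma[\xi'']$ coincide. With \eqref{eq:fine}, this gives $\|(\E_JZ^J)_J-B_JD_J\|_\fro\le\Delta$.

Third, $\xi''$ is $J$-regular and within $C\eps$ of $\xi^*$. For the factors $u_{l,a}$, this follows from Lemma~\ref{lem:dens}(a) and (c). For $j\notin J$, put $a=\alpha_j(i')$. The factor $\xi''_{i,j}$ is centered, because its mean is the integral of a derivative. It equals $t_{j,1}$ if $a=0$. If $a\ge1$, it equals $(p_jh_{j,a})'/p_j-(\E h_{j,a})t_{j,1}$, which is within $C\eps$ of $t_{j,a+1}$ by Lemma~\ref{lem:dens}(a) and (b). Lemma~\ref{lem:poly}(c) now gives
\[
\|D_J-D\|_\fro=\|\Sigma[\xi'']-\Sigma\|_\fro\le C\delta .\qquad\qed
\]

\subsection{Proof of Lemma~\ref{lem:anchor}}\label{sec:anchor}

Let $\Gamma^J=I+\eta^{-2}G_JG_J^\top$ and $\Phi(J)=\det\Gamma^J$, with $\Phi(\emptyset)=1$. Put $Q(w)=w^\top\Gamma^Jw$, and let $\hat Q(w)$ be the objective in \eqref{eq:Lam}. By \eqref{eq:R} and \eqref{eq:crude},
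\[
\eta^{-1}|w^\top(\hat M^J-G_J)|\le\frac{|w|+\eta^{-1}|w^\top G_J|}{10}\le\frac{\sqrt{2Q(w)}}{10}.
\]
The triangle inequality then gives $Q/2\le\hat Q\le2Q$. Hence $\hat\Lambda(j,J)$ is within a factor $2$ of
\[
\Lambda(j,J):=\min_{w_j=1}Q(w)=\frac1{[(\Gamma^J)^{-1}]_{jj}}=\frac{\Phi(J)}{\Phi(J\setminus\{j\})}.
\]

An addition therefore multiplies $\Phi(A)$ by more than $16$. Suppose next that $|A|=2k$. At least $k$ eigenvalues of $\Gamma^A$ equal $1$, so the trace of $(\Gamma^A)^{-1}$ is at least $k$. Some $l\in A$ thus has $\Lambda(l,A)\le2$. The deleted element then has $\hat\Lambda\le4$ and $\Lambda\le8$, so the deletion divides $\Phi(A)$ by at most $8$.

Every round thus at least doubles $\Phi(A)$. On the other hand, $\Phi(A)\le(1+\eta^{-2}\|G\|_\op^2)^k\le(Cn)^k$. So there are at most $Ck\log n$ rounds, and each ends with $|A|<K$. At termination,
\[
|w^j|^2+\eta^{-2}|(w^j)^\top G_{A\cup\{j\}}|^2=Q(w^j)\le2\hat Q(w^j)\le64,
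\]
which gives both bounds. \qed

\end{document}
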